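# Removable Singularities of Locally Convex Hypersurfaces and Convexity Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact connected hypersurface in $\mathbb R^n$ ($n\ge3$), realized without collapsing any continuum, bounds a convex body as soon as it is locally convex outside a set of zero $(n-3)$-dimensional Hausdorff measure. The exponent is optimal. More generally, it suffices that a dense set of 3-planes avoid the singularities. No piecewise-linear or smooth structure is needed, and the result extends to unbounded and to spherical hypersurfaces. For polyhedral hypersurfaces we go further: any set of $(n-3)$-faces that collapses to a lower dimension may be left untested. In hyperbolic space we determine exactly which ideal boundaries force a complete locally convex hypersurface to be convex.

## 1 Introduction

A convex hull program returns a piecewise-linear (PL) hypersurface, and a checker has to decide whether this hypersurface is convex. The checkers of Mehlhorn et al. (1999) and Devillers et al. (1998) combine local and global tests. Rybnikov (2007a, Theorem 8) found a purely local criterion. It concerns a complete PL-realization in $\mathbb R^n$ of a connected $(n-1)$-manifold that is bounded or has a point of strict convexity. If such a realization is locally convex at every $(n-3)$-face, then it is the boundary of a convex body. Thus the $(n-4)$-skeleton never has to be inspected. The proof is an induction over links and depends on the cell structure.

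This paper asks how much of a hypersurface can be left uninspected. Call a set *thin* if the 3-planes disjoint from it are dense among all 3-planes. Every set of zero Hausdorff measure $\mathcal H^{n-3}$ is thin. We prove the following.

1. **Thin singular sets are removable** (Theorem 9). A connected locally convex hypersurface in $\mathbb R^n$ or $\mathbb S^n$ with a thin singular set is the boundary of a convex body with that set deleted. The only exceptions are unbounded cylindrical hypersurfaces in $\mathbb R^n$. Nothing is assumed about the structure of the hypersurface at its singularities. The result fails for sets of finite positive $\mathcal H^{n-3}$-measure, even for embedded polyhedral spheres.

2. **Not all $(n-3)$-faces need testing** (Theorem 14). One may skip any set of them that collapses to dimension $n-4$. For a shellable sphere with $\mathsf f_k$ faces of dimension $k$, it is enough to make $\mathsf f_{n-2}-\mathsf f_{n-1}+1$ tests. The collapsing condition cannot be replaced by contractibility.

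3. **In $\mathbb H^n$ there is an exact criterion** (Theorem 17). Let $\Lambda$ be a closed subset of the ideal sphere. All complete connected locally convex hypersurfaces with ideal boundary in $\Lambda$ are convex if and only if $\Lambda$ has topological dimension at most $n-3$ and its complement is simply connected.

### 1.1 On earlier work

Hypersurfaces without singularities were treated by van Heijenoort (1952) and Jonker and Norman (1973) in $\mathbb R^n$, and by Rybnikov (2007a, 2007b) in $\mathbb S^n$. We use only the case of surfaces in $\mathbb R^3$. For the smooth theory see Ghomi (2026). Greene and Wu (1972) studied smooth hypersurfaces with finitely many punctures. Ghomi and Xiong (2017, Proposition 7.1) allow an exceptional null set on a $C^1$ hypersurface, provided its Gauss image is also null.

Tabor and Tabor (2010) showed that a locally convex function of $n-1$ variables extends across a closed $\mathcal H^{n-2}$-null set. Our thin sets are modelled on their intervally thin sets. For a function, however, the graph structure and the convex side are given in advance. Establishing these is our main task, and it costs one dimension.

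In $\mathbb H^n$, local convexity and completeness do not imply convexity (see Rybnikov, 2003). Known sufficient conditions assume a proper embedding (Rybnikov, 2008), nonnegative curvature (Bonini et al., 2016), or a condition on the Gauss map that includes its injectivity (Smith, 2007, Lemma 7.4).

## 2 Definitions and Background

Let $n\ge3$, and let $\mathbb X^n$ be $\mathbb R^n$ or $\mathbb S^n$. A *$k$-plane* is an affine subspace or a great sphere of dimension $k$. A *convex body* is a proper closed convex set with interior points; in $\mathbb S^n$ it is the trace of a convex cone. Manifolds are second countable and have no boundary. The definitions below also apply to curves in $\mathbb X^2$.

Let $M$ be an $(n-1)$-manifold. A continuous map $f:M\to\mathbb X^n$ is *locally convex at* $x$ if it maps a neighborhood $V$ of $x$ homeomorphically onto an open subset of $\partial K$ for some convex body $K$, called a *witness*. The side on which $K$ lies is not prescribed. After shrinking we may assume that $f(V)=\partial K\cap B$ is connected, with $B$ open and convex. We then call $V$ a *patch*. The map $f$ is *convex* if it is a homeomorphism onto the boundary of a convex body.

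Let $f$ be locally convex everywhere. Its *singular set* $\Sigma=\Sigma(f)$ consists of the limits $\lim_{t\to1}f(\gamma(t))$, where $\gamma:[0,1)\to M$ is a path that has no limit in $M$ and whose image has finite length. Thus $f$ is *complete* exactly when $\Sigma=\varnothing$.

A hyperplane *supports* $f$ at $x$ if it passes through $f(x)$ and has the image of a neighborhood of $x$ on one side. These are precisely the support hyperplanes of any witness at $f(x)$. If there is only one, we call $x$ *regular* and denote this *tangent hyperplane* by $T_x$. A hypersurface in $\mathbb R^n$ is *cylindrical* if all its tangent hyperplanes are parallel to one $(n-2)$-plane. We use three standard facts.

* **(F1)** Regular points are dense. Supporting hyperplanes at points tending to a regular point $x$ tend to $T_x$.
* **(F2)** If $M$ is connected and $f(M)$ lies on one side of each tangent hyperplane, then $f(M)\subset\partial K$ for a convex body $K$ with connected boundary. Take the closed convex hull of $f(M)$, or a half-space if the hull has no interior.
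* **(F3)** If $f(M)\subset\partial K$, then $f:M\to\partial K$ is a local homeomorphism. If moreover $M$ is connected and $f$ is complete, then $f$ covers a component of $\partial K$.

A plane $L$ through $f(x)$ is *transversal at* $x$ if it lies in no supporting hyperplane at $x$. Equivalently, $L$ meets the interior of a witness. The second description shows that the transversal points form an open and closed subset of $f^{-1}(L)$. A *section by* $L$ is a component of $f^{-1}(L)$ consisting of transversal points. It is a locally convex hypersurface in $L$, with witnesses $K\cap L$. It is complete if $L\cap\Sigma=\varnothing$.

**Theorem 1** (van Heijenoort, 1952; Jonker and Norman, 1973). *A complete connected locally convex surface in $\mathbb R^3$ is convex or is a cylinder. The latter means that it has the form $\Gamma\times\mathbb R\ni(s,t)\mapsto c(s)+tv$, where $c$ is a complete connected locally convex plane curve and $v$ is transversal to its plane.*

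If $\mathcal H^{n-3}(\Sigma)=0$, then almost every 3-plane misses $\Sigma$, so $\Sigma$ is thin. In $\mathbb R^n$, for instance, every projection of $\Sigma$ to $\mathbb R^{n-3}$ is null. For $n\ge4$ there are also thin sets of positive volume: delete from a ball narrow neighborhoods of a countable dense family of 3-planes.

The symbol $\dim$ denotes topological dimension. We use the following results from Hurewicz and Wallman (1941).

* A closed set of dimension at most $m-2$ in a connected $m$-manifold has a dense connected complement.
* An $\mathcal H^k$-null set has dimension at most $k-1$.
* A *light* map, that is, a continuous map with totally disconnected fibers, does not lower the dimension of a compact metric space.
* A compact set $\Lambda\subset\mathbb R^n$ has $\dim\Lambda\le k$ if and only if the map $\check H^k(\Lambda)\to\check H^k(A)$ of integral Čech cohomology is onto for every closed $A\subset\Lambda$ (Alexandroff's theorem).

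## 3 Geometry of Sections of Locally Convex Immersions

The first lemma is the classical fact that curves of order two are convex.

**Lemma 2.** *Let $c:\Gamma\to\mathbb X^2$ be a complete connected locally convex curve that is not convex. Then there is a nonempty open set of lines, each met by $c$ at three or more points of $\Gamma$. Some line is transversal at three distinct points of $\Gamma$.*

**Proof.** We find four points, in order along $\Gamma$, whose images lie alternately on the two open sides of a line.

Suppose a tangent line $T_s$ strictly separates $c(y)$ from $c(z)$. Take distinct $a,b$ very close to $s$. The line through $c(a)$ and $c(b)$ still separates $c(y)$ from $c(z)$. Rotate it slightly about the midpoint of $c(a)$ and $c(b)$. One of the two directions of rotation makes the sides of $a,b,y,z$ alternate along $\Gamma$.

If there is no such tangent, then by (F2) and (F3) the curve covers a closed convex curve at least twice. A line through an interior point then gives the four points.

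The alternation persists for nearby lines. Only countably many lines contain a segment of the curve, and on any other line each change of side produces a transversal point. ∎

**Lemma 3.** *Let $g:S\to\mathbb S^3$ be a locally convex surface, and let $A$ be an open hemisphere, identified with $\mathbb R^3$ by central projection. Suppose $\Sigma(g)$ misses $A$ and contains no antipodal pair. Then every component $C$ of $g^{-1}(A)$ is a convex surface in $A$.*

**Proof.** The surface $C$ is complete in $A$. By Theorem 1 we may assume it is a cylinder $\Gamma\times\mathbb R$. Its rulings are mapped onto great half-circles with common ends $\pm v$, and we may assume $v\notin\Sigma(g)$. Then the ruling over $s\in\Gamma$ converges to a point $x(s)\in g^{-1}(v)$.

Take a patch $V$ at $x(s)$, with $g(V)=\partial K\cap B$. Nearby rulings enter $V$, and their images then remain in $B$. Since $g(V)$ is closed in $B$, these rulings remain in $V$ and converge to $x(s)$. Hence $x(s)$ is constant, and every ruling ends with a segment in the same patch $V$.

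It follows that distinct rulings have distinct images, and that all these images lie on the boundary of the tangent cone of $K$ at $v$. So $g|_C$ is injective and, by (F3), convex. ∎

For the rest of this section, $f:M\to\mathbb R^n$ is locally convex and $M$ is connected.

**Lemma 4.** *Let $L$ be transversal at $x$. There are arbitrarily small neighborhoods $V$ of $x$ such that, for every plane $L'$ close to $L$, the set $V\cap f^{-1}(L')$ is nonempty and lies in a single section $S_x(L')$ by $L'$. If $x$ and $y$ lie in one section by $L$, then $S_x(L')=S_y(L')$ for all $L'$ close to $L$.*

**Proof.** Let $K$ be a witness and $o\in L\cap\operatorname{int}K$. Choose $o'\in L'$ close to $o$. Radial projection from $o'$ onto $\partial K$ preserves $L'$ and moves points near $f(x)$ only slightly. Projecting one point of $L'$ shows that $V\cap f^{-1}(L')$ is nonempty. Projecting a segment joins any two points of this set within $f^{-1}(L')$. All these points are transversal, since $o'\in\operatorname{int}K$.

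The last assertion defines an equivalence relation on the section by $L$. By what we have just proved its classes are open, so there is only one class. ∎

Assume now that $\Sigma$ is thin. Fix a dense family of 3-planes missing $\Sigma$, and call its members *good*.

**Lemma 5.** *Let a 2-plane $P$ be transversal at $x$ and $y$, and let $Q\supset P$ be a 3-plane. Suppose $S_x(Q')=S_y(Q')$ for good $Q'$ arbitrarily close to $Q$. Then $S_x(P')=S_y(P')$ for 2-planes $P'$ arbitrarily close to $P$.*

**Proof.** By Theorem 1, the section $S=S_x(Q')$ is a cylinder or bounds a convex body containing no line. Choose $P'\subset Q'$ close to $P$ and, in the first case, not parallel to the rulings. Then $S\cap f^{-1}(P')$ is connected. Indeed, it is either a copy of the base curve or the boundary of a plane convex body containing no line. It contains both $S_x(P')$ and $S_y(P')$. ∎

The next lemma is the key step. It is an analogue of Bertini's connectedness theorem.

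**Lemma 6.** *Let a 3-plane $Q$ be transversal at $x_1,\dots,x_k$. Then there are good 3-planes $Q'$ arbitrarily close to $Q$ with $S_{x_1}(Q')=\dots=S_{x_k}(Q')$.*

**Proof.** Let $R$ be the set of pairs $(x,y)$, with $f(x)\ne f(y)$, that lie in one section by some 2-plane. By Lemma 4, $R$ is open in $M\times M$. Call nonempty open sets $O,O'\subset M$ *linked* if $R$ is dense in $O\times O'$.

*(a) Suppose $O,O'$ are linked and a 3-plane $Q$ is transversal at $x\in O$ and $y\in O'$. Then $S_x(Q')=S_y(Q')$ for an open dense set of $Q'$ in a neighborhood of $Q$.*

Openness follows from Lemma 4. Every 3-plane near $Q$ is transversal at points near $x$ and $y$. So for density it suffices to find such $Q'$ arbitrarily close to $Q$ itself.

Move $y$ slightly in its section so that $f(x)\ne f(y)$. Then move $x$, $y$ and $Q$ slightly so that $x,y$ are regular and $(x,y)\in R$. Let $P$ be a 2-plane with a section containing both points. Choose a 2-plane $P_1\subset Q$ through $f(x)$ and $f(y)$ that lies in neither $T_x$ nor $T_y$.

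The planes $P$ and $P_1$ share a line, so they lie in a 3-plane, and $x,y$ belong to one section by that 3-plane. By Lemmas 4 and 5, $S_x(P')=S_y(P')$ for 2-planes $P'$ arbitrarily close to $P_1$. Any 3-plane $Q'\supset P'$ close to $Q$ is as required.

*(b) If $O_1,O_2$ are linked and $O_2,O_3$ are linked, then $O_1,O_3$ are linked.*

Take regular points $x_i\in O_i$ with $f(x_1)\neq f(x_3)$, and a point $w$ outside their three tangent hyperplanes. Let $Q$ be a 3-plane through $w$ and the $f(x_i)$. By (a), there are good $Q'$ arbitrarily close to $Q$ with
$$S_{x_1}(Q')=S_{x_2}(Q')=S_{x_3}(Q').$$
Apply Lemma 5 to a 2-plane in $Q$ through $f(x_1)$, $f(x_3)$ and $w$. This gives pairs in $R$ arbitrarily close to $(x_1,x_3)$.

*(c) Every point has a neighborhood that is linked with itself.*

Indeed, two nearby points are joined by the radial projection of their chord from an interior point of the witness. This arc lies in a transversal 2-plane.

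By (b), (c) and connectedness, $M$ is linked with itself. Now apply (a) to the pairs $(x_1,x_i)$. The intersection of the resulting open dense sets contains good planes arbitrarily close to $Q$. ∎

## 4 From Local to Global Convexity outside a Thin Set

We keep the assumptions of Lemma 6.

**Lemma 7.** *Suppose all sections by good 3-planes are convex. Then $f$ is a homeomorphism onto $\partial K\setminus\Sigma$ for a convex body $K$, and $f(M)$ is dense in $\partial K$. Moreover, for each $q\in\partial K$ there is a constant $C$ such that any two points $a,b\in f(M)$ near $q$ are joined in $f(M)$ by a path of length at most $C|a-b|$.*

**Proof.** Suppose a tangent hyperplane $T_x$ strictly separates $f(y)$ from $f(z)$. We may take $y,z$ regular. Choose a 3-plane through the three images that is transversal at $x,y,z$. Lemma 6 gives a convex section containing points $x',y',z'$ arbitrarily close to them. A supporting hyperplane at $x'$ has this whole section on one side. By (F1) it strictly separates $f(y')$ from $f(z')$, a contradiction. Hence $f(M)\subset\partial K$ as in (F2).

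Suppose $f(x)=f(y)$ with $x\ne y$. By (F3), $x$ and $y$ have disjoint neighborhoods with equal images. Apply Lemma 6 to a 3-plane through $f(x)$ and an interior point of $K$. We obtain a section by a good plane on which $f$ is not injective, again a contradiction. So $f$ is a homeomorphism onto an open set $O\subset\partial K$. In particular $O\cap\Sigma=\varnothing$.

A rectifiable path in $\partial K$ that starts in $O$ and misses $\Sigma$ stays in $O$, since its first exit point would be singular. Fix $q\in\overline O$ and $o\in\operatorname{int}K$. Let $a\in O$ and $b\in\partial K$ be near $q$. Approximate a 3-plane through $o,a,b$ by a good one, and choose in it points $o',a',b'$ close to $o,a,b$. Project $[a',b']$ radially from $o'$ onto $\partial K$.

These projections are uniformly Lipschitz near $q$. We therefore obtain a path in $O$, of length at most a constant times $|a'-b'|$, whose ends are arbitrarily close to $a$ and $b$. Thus $b\in\overline O$. So $\overline O$ is open in the connected set $\partial K$, and $\overline O=\partial K$. If $b\in O$, adjusting the ends of the path gives the length estimate.

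Finally, let $q\in\partial K\setminus O$. Choose $q_j\in O$ with $|q_j-q|<2^{-j}$ and join consecutive points by such paths. The resulting path has finite length, so $q\in\Sigma$. ∎

**Lemma 8.** *If some section by a good 3-plane is not convex, then $f$ is unbounded and cylindrical.*

**Proof.** The section is a cylinder over a non-convex curve, so $f$ is unbounded. By Lemma 2, some line is transversal to $f$ at three distinct points of $M$. By Lemma 4, so are all nearby lines. Thus there are a regular point $a$ and an open set of lines through $f(a)$, each transversal at $a$ and at two other points. Call these lines *trisecants*.

If $f(M)\subset T_a$, there is nothing to prove. Otherwise there is a regular point $u$ such that $f(u)\notin T_a$ and $T_u$ is not parallel to $T_a$. For if there were none, the height over $T_a$ would be locally constant wherever it is nonzero, and hence identically zero on the connected manifold $M$.

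For regular $x$, let $\nu_x$ be a linear form whose kernel is parallel to $T_x$. Put $N=\ker\nu_a\cap\ker\nu_u$, and let $H$ be the hyperplane through $f(a)$ and $f(u)$ parallel to $N$. We claim that $\nu_w|_N=0$ for every regular $w$ with $f(w)\notin H$.

Suppose not. Then $\Phi=(\nu_a,\nu_u,\nu_w):\mathbb R^n\to\mathbb R^3$ is onto, and it maps $f(u)-f(a)$ and $f(w)-f(a)$ to independent vectors. So we can choose a trisecant $\ell$ such that $\Phi$ is injective on the direction space of the 3-plane $Q$ spanned by $\ell$, $f(u)$ and $f(w)$. In particular, $Q$ is transversal at $u$, at $w$, and at the three points of $\ell$.

By Lemma 6, good planes $Q'$ arbitrarily close to $Q$ have a single section passing close to all five points. A line in $Q'$ close to $\ell$ is transversal to this section at three distinct points. Hence the section is not convex, and so it is a cylinder. Its rulings are parallel to the supporting hyperplanes at all its points. Letting $Q'\to Q$ and using (F1), we obtain a unit vector parallel to $Q$ in $\ker\Phi$. This contradiction proves the claim.

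A regular point $w$ with $f(w)\in H$ either is a limit of regular points mapped outside $H$ or has $T_w=H$. In both cases $T_w$ is parallel to $N$. ∎

**Theorem 9.** *Let $f:M\to\mathbb X^n$ ($n\ge3$) be a locally convex map of a connected $(n-1)$-manifold. Suppose that $\Sigma(f)$ is thin; this holds, in particular, if $\mathcal H^{n-3}(\Sigma(f))=0$. Then at least one of the following holds.*

1. *There is a convex body $K$ such that $f$ is a homeomorphism onto $\partial K\setminus\Sigma(f)$, and this set is dense in $\partial K$.*
2. *$\mathbb X^n=\mathbb R^n$, and $f$ is unbounded and cylindrical.*

**Proof.** In $\mathbb R^n$ this follows from Lemmas 7 and 8.

In $\mathbb S^n$ consider the cone $\hat f:M\times(0,\infty)\to\mathbb R^{n+1}$, $\hat f(x,t)=tf(x)$. It is locally convex, and its singular set is $\{0\}\cup\mathbb R_+\Sigma(f)$. Call an affine 3-plane $L\not\ni0$ good if its linear span misses $\Sigma(f)$. These planes are dense.

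Central projection identifies a good $L$ with an open hemisphere of a great 3-sphere $Q$ missing $\Sigma(f)$. It identifies each section of $\hat f$ by $L$ with a component, over this hemisphere, of a complete section of $f$ by $Q$. By Lemma 3 all these sections are convex. Lemma 7 now applies to $\hat f$, and the resulting body is a cone. ∎

Next we put the singular points back. A continuous map $r:X\to\mathbb R^n$ is *complete* if every path $[0,1)\to X$ whose image has finite length has a limit in $X$. A light map of a compact metric space is complete, because the cluster set of such a path is a continuum in a fiber.

**Corollary 10.** *Let $r:X\to\mathbb R^n$ be a complete light map of a locally compact metrizable space. Let $M\subset X$ be a dense open subset which is a connected $(n-1)$-manifold, and on which $r$ is locally convex. Suppose that $r(X\setminus M)$ is thin and that $r|_M$ is bounded or not cylindrical. Then $r$ is a homeomorphism onto the boundary of a convex body.*

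**Proof.** We have $\Sigma(r|_M)\subset r(X\setminus M)$. By Lemma 8, Lemma 7 applies to $r|_M$. It gives $r(X)=\partial K$.

Let $x\in X$ and $q=r(x)$. The fiber over $q$ is locally compact and totally disconnected. So $x$ has arbitrarily small compact neighborhoods $V$ whose frontier misses this fiber. Take $x'\in M$ very close to $x$. If $y\in M$ and $r(y)$ is close to $q$, then Lemma 7 joins $x'$ to $y$ by a path whose image is so short that the path cannot meet the frontier of $V$. Hence $y\in V$. By density the same holds for all $y\in X$ with $r(y)$ close to $q$. Thus $r$ is injective and its inverse is continuous. ∎

**Corollary 11.** *Let $r:X\to\mathbb R^n$ be a complete light map of a connected $(n-1)$-manifold, and let $Z$ be the set of points where $r$ is not locally convex. Suppose that $\mathcal H^{n-3}(r(Z))=0$ and that $r|_{X\setminus Z}$ is bounded or not cylindrical. Then $r$ is convex.*

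**Proof.** The set $Z$ is closed, and its compact subsets have dimension at most $n-4$. Hence $X\setminus Z$ is dense and connected, and Corollary 10 applies. ∎

Rybnikov's criterion is the case where $r$ is PL and $Z$ lies in the $(n-4)$-skeleton, since a hypersurface with a point of strict convexity is not cylindrical.

**Example 12** (the exponent is optimal). Let $\Delta\subset\mathbb R^n$ be an $(n-1)$-simplex with a facet $R$. Choose $c\in\operatorname{aff}\Delta$ whose barycentric coordinate opposite to $R$ is negative, all the others being positive. Let $[a,b]$ cross $\operatorname{aff}\Delta$ transversally at $c$, and put
$$P=\operatorname{conv}(\Delta\cup\{a\})\cup\operatorname{conv}(\Delta\cup\{b\}).$$
The body $P$ is not convex, since $c\notin P$. It is convex near every $q\in\Delta\setminus R$, because $c-q$ lies in the tangent cone of $\Delta$ at $q$. Along the relative interior of $R$, the hypersurface $\partial P$ is a dihedral angle.

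So the embedded sphere $\partial P$ is locally convex outside the $(n-3)$-sphere $\partial R$. This set has finite $\mathcal H^{n-3}$-measure and is missed by a dense set of 2-planes. Thus neither the exponent $n-3$ nor the 3-planes in Theorem 9 can be improved.

## 5 Locally Convex PL-surfaces

Let $X$ be a finite regular cell complex of pure dimension $n-1$. A *realization* $r:X\to\mathbb R^n$ maps each closed cell homeomorphically onto a convex polytope, taking faces to faces. As in Rybnikov (2007a), the cells of dimensions $n-1$, $n-2$ and $n-3$ are called *facets*, *ridges* and *corners*. Local convexity at one point of an open cell implies it at all points of that cell.

We do not require $X$ to be a manifold. We assume only that the complement $X^\circ$ of the $(n-4)$-skeleton is a connected manifold. Combinatorially, this means that each ridge lies in two facets, the facets around each corner form one cycle, and the dual graph is connected.

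A set $U$ of corners is *peelable* if every nonempty $U'\subset U$ contains a corner having an $(n-4)$-face that lies in no other member of $U'$. For $n=3$ we count the empty face, so the condition means $|U|\le1$. For $n=4$ it means that $U$ is a forest. For every $n\ge4$ it says that the complex generated by $U$ collapses to dimension at most $n-4$.

**Lemma 13.** *Let $L$ be a closed connected surface with a finite cell decomposition. Let $g:L\to\mathbb S^3$ map each closed cell homeomorphically onto a convex spherical polytope lying in an open hemisphere, taking faces to faces. If $g$ is locally convex away from one vertex $v$, then it is also locally convex at $v$.*

**Proof.** Put $p=g(v)$. Near $v$ the map is a cone over a locally injective closed spherical polygon, and we must show that this polygon is convex. Let $\Pi$ be a great 2-sphere through $p$ containing no image of a vertex other than $\pm p$. Such spheres are dense among those through $p$. By Lemma 2 it suffices to show that at most two arcs of $g^{-1}(\Pi)$ issue from $v$.

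The sphere $\Pi$ contains no image of an edge. So $g^{-1}(\Pi)$ is a finite graph, and $\Pi$ is transversal at each of its non-isolated points other than $v$. An arc issuing from $v$ therefore continues to a simple loop $\lambda$ through $v$. Let $A_\pm$ be the open hemispheres bounded by $\Pi$. Let $C_\pm$ be the components of $g^{-1}(A_\pm)$ adjacent to $\lambda\setminus\{v\}$.

Apply Lemma 3 to $L\setminus\{v\}$. It shows that $g$ maps $C_+$ homeomorphically onto the boundary of a convex polyhedron in $A_+$. Let $K$ be the closure of this polyhedron in $\mathbb S^3$.

The convex set $K\cap\Pi$ contains the closed curve $g|_\lambda$, which is locally injective away from $v$. Hence $K\cap\Pi$ is two-dimensional or is a great circle. In the latter case the polyhedron would be a slab, which is impossible because $C_+$ is connected. Therefore the closure $D$ of $g(C_+)$ is a closed polyhedral disc with interior $g(C_+)$.

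The inverse of $g|_{C_+}$ extends continuously to $D$. Indeed, its cluster set at a boundary point is connected and lies in a finite fiber of $g$. The extension is a right inverse of $g$, so it is an embedding. Thus $\overline{C_+}\setminus C_+$ is a simple closed curve containing $\lambda$, and so it equals $\lambda$. The same holds for $C_-$.

Consequently $C_+\cup(\lambda\setminus\{v\})\cup C_-$ is open and closed in the connected surface $L\setminus\{v\}$. Hence $g^{-1}(\Pi)=\lambda$. ∎

**Theorem 14.** *Let $r:X\to\mathbb R^n$ be a realization that is locally convex at every corner outside a peelable set $U$. Then $r$ is a homeomorphism onto the boundary of a convex polytope.*

**Proof.** Let $U'\subset U$ be the set of corners at which $r$ is not locally convex, and suppose it is nonempty. Choose $C\in U'$ with an $(n-4)$-face $F$ lying in no other member of $U'$.

Let $n\ge4$. Near an interior point of $F$, the realization is the product of $\mathbb R^{n-4}$ with the cone over a map $g$ from the link of $F$ to $\mathbb S^3$. This link is a closed surface. Its vertices, edges and 2-cells correspond to the corners, ridges and facets containing $F$. Let $L$ be its component containing the vertex $v$ that corresponds to $C$. For $n=3$, simply take $L=X$, $v=C$ and $g=r$, viewing $\mathbb R^3$ as a hemisphere.

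The map $g$ is locally convex at all vertices of $L$ other than $v$. It is also locally convex along all open edges, since each edge has an end other than $v$. By Lemma 13 it is locally convex at $v$, which contradicts $C\in U'$.

So $r$ is locally convex at all corners, and hence on $X^\circ$. Corollary 10 completes the proof. ∎

### 5.1 The number of tests

Theorem 14 allows the corner test of Rybnikov's checker to be run on the complement of any peelable set. Such a set can be chosen once, independently of the realization.

**Corollary 15.** *(a) If $X$ is simplicial, any $n-2$ corners may be left untested. Thus a non-convex realization has at least $n-1$ non-convex corners, and this bound is attained.*

*(b) If $X$ is a shellable sphere, there is a set of $\mathsf f_{n-2}-\mathsf f_{n-1}+1$ corners whose testing decides the convexity of every realization of $X$.*

**Proof.** (a) A simplicial corner has $n-2$ faces of dimension $n-4$, and it shares at most one of them with any other corner. So every set of at most $n-2$ corners is peelable. Example 12 attains the bound.

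(b) By Chari (2000), the face poset of a shellable sphere has an acyclic matching whose only unmatched cells are one vertex and one facet. Exactly $\mathsf f_{n-1}-1$ ridges are matched with facets. The other $\mathsf f_{n-2}-\mathsf f_{n-1}+1$ ridges are matched with corners. Let $U$ consist of the remaining corners.

For $n=3$ the set $U$ is a single vertex. For $n\ge4$ each member of $U$ is matched with an $(n-4)$-face. Draw an arrow from $C\in U$ to each other member of $U$ that contains the face matched with $C$. This digraph is acyclic, so every nonempty subset has a sink. Hence $U$ is peelable. ∎

### 5.2 On the peeling condition

For $n\le4$, a non-peelable set contains two vertices or a cycle of edges. In either case it contains a homeomorphic copy of the set $\partial R$ of Example 12. So in these dimensions Theorem 14 gives the best possible condition in terms of the topology of $U$.

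In higher dimensions one might hope that every contractible set of corners can be skipped. This is false. The construction below uses the idea of knotted contractible complexes in $\mathbb S^4$, due to Neuzil (1973) and Lickorish (2003).

**Example 16** ($n=5$). Write $\mathbb S^4=B_+\cup B_-$ as a union of two balls. Let $k\subset\partial B_+$ be the square knot and $\Delta\subset B_+$ its standard ribbon disc. Then $G=\pi_1(B_+\setminus\Delta)$ is the trefoil group, and $\pi_1(\partial B_+\setminus k)\to G$ is onto. The usual map $G\to PSL_2(\mathbb F_5)\cong A_5$ is onto and sends meridians to 5-cycles.

Since $A_5$ is perfect, some loop $j\subset\partial B_+\setminus k$ has linking number 1 with $k$ and trivial image in $A_5$. By changing self-crossings we make $j$ unknotted. Then $B_-$ is the union of a 2-handle attached along $j$ and a piece $W\cong\mathbb S^1\times B^3$. The knot $k\subset\partial W$ generates $\pi_1(W)$.

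Choose the PL product structure on $W$ so that along each edge of $k$ one of the two factors is constant. Put
$$Y=\bigcup_{(\theta,u)\in k}\{\theta\}\times[0,u],\qquad Z=\Delta\cup Y .$$
The polyhedron $Y$ contains the core circle of $W$ and deformation retracts to it. So $Z$ has the homotopy type of a circle with a disc attached by a map of degree one, and it is contractible.

The set $W\setminus Y$ is a collar on $\partial W\setminus k$. Hence $\pi_1(\mathbb S^4\setminus Z)=G/\langle\!\langle j\rangle\!\rangle$, and this group still maps onto $A_5$. Identify $\mathbb S^4$ with the boundary of a 5-simplex, triangulated so that $Z$ is a subcomplex. Let $X$ be the corresponding five-sheeted cover branched along $Z$, and let $r:X\to\mathbb R^5$ be the projection.

All meridians of $Z$ act as 5-cycles, so $r^{-1}(Z)\to Z$ is a homeomorphism. The set $X^\circ$ is a connected manifold. The realization $r$ is not injective, yet it is locally convex outside the contractible 2-complex $r^{-1}(Z)$. We do not claim that $X$ is a manifold along its 1-skeleton.

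## 6 Locally Convex Hypersurfaces in Hyperbolic Space

We use Klein's model, with ideal sphere $S_\infty=\mathbb S^{n-1}$. Local convexity has its Euclidean meaning, while completeness refers to hyperbolic length. The *ideal boundary* of $f$ is $\overline{f(M)}\cap S_\infty$. Theorem 9 applies whenever the union of the singular set and the ideal boundary is thin. For complete hypersurfaces there is an exact answer.

**Theorem 17.** *For a closed set $\Lambda\subset S_\infty$ and $n\ge3$, the following are equivalent.*

*(a) Every complete locally convex map $f:M\to\mathbb H^n$ of a connected $(n-1)$-manifold with ideal boundary contained in $\Lambda$ is convex.*

*(b) $\dim\Lambda\le n-3$, and $S_\infty\setminus\Lambda$ is simply connected.*

The exterior $E$ and the lifting of half-spaces used below are standard in the theory of hyperbolic ends; compare Kulkarni and Pinkall (1994).

**Proof.** Cohomology is reduced throughout.

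*(a) implies (b).* Let $A\subset\Lambda$ be closed, with at least two points. Let $K$ be the closed 1-neighborhood of its convex hull. Radial projection identifies $\partial K$ with $S_\infty\setminus A$. The universal cover of each component of $\partial K$ is complete and locally convex, with ideal boundary in $A$. By (a), every component of $S_\infty\setminus A$ is simply connected.

Alexander duality gives $\check H^{n-3}(A)=0$ for all such $A$, and so $\dim\Lambda\le n-3$ by Alexandroff's theorem. Thus $S_\infty\setminus\Lambda$ is connected, and hence simply connected.

*(b) implies (a).* By Alexander duality and Alexandroff's theorem, $\check H^{n-3}(A)=0$ for every nonempty closed $A\subset\Lambda$. Consequently, if such a set $A$ lies in a topological $(n-2)$-sphere, its complement in that sphere is connected. The complement is nonempty because $\dim A\le n-3$.

*Step 1: choosing sides.* We choose witnesses $K_x$ so that $K_x$ and $K_y$ agree near $f(y)$ whenever $y$ is close to $x$. Call a point *flat* if a neighborhood of it is mapped into a hyperplane. At a non-flat point the germ of the witness is unique.

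Let $H$ be the tangent hyperplane at a flat point, and let $F$ be the component of $f^{-1}(H)$ containing that point. Then $H$ supports $f$ at all points of $F$. So $F$ is complete and is locally identified with full-dimensional convex subsets of $H$. Any two points of $F$ are joined by a shortest path, whose image is locally straight and hence a segment. Therefore $f$ maps $F$ isometrically onto a closed convex subset of $H$. This is the Tietze–Nakajima argument.

The relative boundary $\partial F$ is an $(n-2)$-sphere with a closed subset of $\Lambda$ deleted. So it is nonempty and connected. Its points are non-flat, and their witnesses lie on a locally constant, hence constant, side of $H$. Use this side at all flat points of $F$.

These choices are compatible. Indeed, in a patch at a non-flat point, every $(n-1)$-dimensional face has a relative boundary point, since otherwise it would fill the connected patch.

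*Step 2: the exterior.* Let $N$ be the space of pairs $(x,\nu)$, where $\nu$ is an outer unit normal to $K_x$ at $f(x)$. Put $E=N\times(0,\infty)$ and
$$D(x,\nu,t)=\exp_{f(x)}(t\nu).$$
Let $G(x,\nu)\in S_\infty$ be the endpoint of this normal ray.

For a compact convex body, the corresponding maps are homeomorphisms onto its exterior and onto $S_\infty$. Hence $N$ is an $(n-1)$-manifold, and $D$ and $G$ are local homeomorphisms. The manifold $N$ is connected, because $N\to M$ is proper with connected fibers.

Give $E$ the metric pulled back by $D$. Locally $t$ is the distance to a convex set. So $t$ is $C^1$ and convex along geodesics, and the projection $E\to M$ does not increase lengths. Since $f$ is complete, a path of finite length in $E$ converges unless $t\to0$ along it. In that case its $D$-image converges to a point of $f(M)$. This has two consequences.

(i) $D$ is a covering over $\mathbb H^n\setminus\overline{f(M)}$.

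(ii) For $(x,\nu)\in N$, let $B$ be the open half-space whose boundary passes through $f(x)$ with inner normal $\nu$. There is a continuous right inverse $\sigma:B\to E$ of $D$ that sends the normal ray to $\{(x,\nu)\}\times(0,\infty)$.

To prove (ii), consider the geodesics leaving $(x,\nu,s)$ at an angle at most $\pi/2$ with the ray. The function $t$ is nondecreasing along them, so they extend indefinitely. They define a right inverse over the closed half-space $B_s$ cut off perpendicularly at distance $s$. These inverses agree by uniqueness of lifts, and the $B_s$ exhaust $B$ as $s\to0$.

*Step 3: a single sheet.* Put $\Omega=S_\infty\setminus\Lambda$. Choose a continuous $\rho:\Omega\to(0,1)$ so that
$$W=\{s\xi:\ \xi\in\Omega,\ \rho(\xi)<s<1\}$$
misses $\overline{f(M)}$. The set $W$ is simply connected. By (i), $D^{-1}(W)$ is a disjoint union of sheets, each mapped homeomorphically onto $W$.

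Every normal ray ending in $\Omega$ eventually stays in one sheet, and this sheet is locally constant on $G^{-1}(\Omega)$. Since $\dim G^{-1}(\Lambda)\le n-3$, the set $G^{-1}(\Omega)$ is connected. So all these rays end in the same sheet $W_0$.

Let $B,\sigma$ be as in (ii), and let $\xi\in\Omega$ lie in the open ideal disc of $B$. We claim that $\sigma$ maps the points of $B$ near $\xi$ into $W_0$. For small $s$, the geodesic ray $c$ from $D(x,\nu,s)$ to $\xi$ lies in $B_s$, and $t$ is nondecreasing along $\sigma\circ c$. Hence the normal ray continuing from $\sigma(c(\tau))$ makes an angle at most $\pi/2$ with $c$. Its image stays in the closed half-space cut off perpendicularly to $c$ at $c(\tau)$.

For large $\tau$ this half-space lies in $B\cap W$ and has its ideal boundary in $\Omega$. Thus $\sigma(c(\tau))\in W_0$. The claim follows because the half-space is connected.

*Step 4: convexity.* Suppose the half-spaces $B,B'$ of $(x,\nu)$ and $(x',\nu')$ intersect. Then their open ideal discs intersect, and so they share a point of the dense set $\Omega$. By Step 3, $\sigma=\sigma'$ near this point. Hence $\sigma=\sigma'$ on the connected set $B\cap B'$.

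If $f(x')\in B$, then $(x',\nu',t)=\sigma(D(x',\nu',t))$ would converge in $E$ as $t\to0$, which is impossible. So $f(M)$ misses every half-space $B$. It therefore lies on the boundary of its closed convex hull $K$. This hull has interior points, since the sets $\partial F$ in Step 1 are nonempty. Near each $f(x)$ it agrees with $K_x$.

If $f(x)=f(x')$, choose a common outer normal. Then $B=B'$ and $\sigma=\sigma'$, so $x=x'$. Finally, $\partial K$ is an $(n-1)$-sphere with a closed subset of $\Lambda$ deleted, so it is connected. By completeness, $f(M)=\partial K$. ∎

For $n\ge4$ the sphere $S_\infty$ contains Cantor sets whose complement is not simply connected (Blankinship, 1951). The covering constructed in the first part of the proof is then a bounded, non-injective, locally convex hypersurface in $\mathbb R^n$ with a zero-dimensional singular set. So thinness in Theorem 9 cannot be replaced by a bound on topological dimension.

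## 7 Conclusions

The local-to-global principle for convexity tolerates any singular set of zero $\mathcal H^{n-3}$-measure, and this threshold is sharp. Polyhedral hypersurfaces also tolerate any peelable set of corners. For ideal boundaries in $\mathbb H^n$ we have a necessary and sufficient condition.

We do not have such a condition for arbitrary singular sets in $\mathbb R^n$. For $n\ge5$ we also do not know whether every non-peelable set of corners contains a homeomorphic copy of the non-convex locus of some non-convex PL-hypersurface.
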